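\documentclass[a4paper,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\RCA}{\operatorname{RCA}_0}
\newcommand{\ACA}{\operatorname{ACA}_0}
\newcommand{\WKL}{\operatorname{WKL}_0}
\newcommand{\RT}{\operatorname{RT}}
\newcommand{\ART}{\operatorname{ART}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\TS}{\operatorname{TS}}
\newcommand{\STS}{\operatorname{STS}}
\newcommand{\RRT}{\operatorname{RRT}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}

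\begin{document}

\title[The Free Set, Thin Set and Rainbow Hierarchies]{Definability Strength and the Strictness of the Free Set, Thin Set and Rainbow Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine Wang's analysis of definability strength by asking which members of a family of $\Delta^0_2$ sets can be kept non-$\Sigma^0_1$ while a combinatorial problem is solved. The answer detects the length of the tuples being colored. We deduce that the hierarchies of the Free Set, Thin Set and Rainbow Ramsey Theorems are strict at every level, already on $\omega$-models: none of these theorems for $n$-tuples implies any of them for $(n+1)$-tuples. Moreover, the Rainbow Ramsey Theorem for $n$-tuples does not imply the Stable Thin Set Theorem for $n$-tuples, which Wang proved for $n = 2, 3$. We also find the exact number of colors at which the Achromatic Ramsey Theorem preserves $k$ non-$\Sigma^0_1$ definitions.
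\end{abstract}

\maketitle

\section{Introduction}

In reverse mathematics the hierarchy of Ramsey's Theorem collapses early. By Jockusch \cite{J}, $\RT^n_2$ is equivalent to $\ACA$ over $\RCA$ for every $n \geq 3$. Three weakenings of Ramsey's Theorem behave differently. For a coloring $g: [\omega]^n \to \omega$, a set $H$ is \emph{free} if $g(\sigma) \notin H - \sigma$ for all $\sigma \in [H]^n$, \emph{thin} if $g([H]^n) \neq \omega$, and a \emph{rainbow} if $g$ is injective on $[H]^n$. The principles $\FS^n$ and $\TS^n$ provide infinite free and thin sets. $\RRT^n_k$ provides an infinite rainbow when $g$ is \emph{$k$-bounded}, i.e., uses each color at most $k$ times. None of them implies $\ACA$ \cite{Wweak}. In each family level $n+1$ implies level $n$, and by \cite{CGHJ,Wweak,Prainbow} the following are provable in $\RCA$:
\begin{equation}\label{eq:known}
  \FS^n \to \TS^n, \qquad \FS^n \to \RRT^n_2, \qquad \RRT^{n+1}_2 \to \TS^n .
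\end{equation}

Whether these three hierarchies are strict has been a standing question since \cite{CGHJ,CM}; see \cite[\S 1.3]{MP} and \cite[\S 1.2]{LPM}. The known separations concern the lowest levels. The low$_2$ basis theorem of Cholak, Jockusch and Slaman \cite{CJS}, with the lower bounds of \cite{CGHJ,CM}, shows that $\FS^2$ implies neither $\TS^3$ nor $\RRT^3_2$. Wang \cite{Wcoh} built low$_3$ rainbows for triples, so $\RRT^3_2$ does not imply $\RRT^4_2$. In \cite{W} he introduced the \emph{definability strength} of a principle, which measures whether its solutions simplify arithmetic definitions. His concluding theorems \cite[Theorems 5.1 and 5.2]{W} show, among other things, that for $n = 2, 3$ the principle $\RRT^n_2$ does not imply $\STS^n$, the restriction of $\TS^n$ to stable colorings. Patey \cite{Pjump} proved the conjecture that ends \cite{W}, and iterated jumps have since been controlled for the pigeonhole principle \cite{MP,LPM}. To our knowledge it was still unknown whether $\TS^3$ implies $\TS^4$, whether $\FS^3$ implies $\FS^4$, and whether any of the three hierarchies has infinitely many distinct levels.

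We settle these questions without going beyond $\Sigma^0_1$ formulas. By \cite[Theorem 4.3]{W}, even $\STS^2$ cannot keep all members of a certain sequence $(B_v: v < \omega)$ of $\Delta^0_2$ sets non-$\Sigma^0_1$. So we ask only that \emph{many} of them survive. We color the $r$-element sets of indices and require the surviving indices to contain a copy of every finite colored pattern. By the Ne\v{s}et\v{r}il--R\"odl theorem, this requirement tolerates any partition of the $j$-element sets of indices for $j < r$. We show that the interaction of $\FS^r$ and $\RRT^{r+1}_2$ with the indices is of this kind, while $\STS^{r+1}$ can remove a color. This gives our main theorem: for every $n \geq 2$,
$$
  \WKL + \RT^2 + \FS^n + \RRT^{n+1} \nvdash \STS^{n+1} .
$$
A finer version gives $\FS^n \nvdash \RRT^{n+1}_2$. For finite families the same method yields an exact count. The Achromatic Ramsey Theorem $\ART^{n+1}_{<\infty,\ell}$ preserves $k$ non-$\Sigma^0_1$ definitions if and only if $\ell \geq d_n k^n$, where $d_n$ is the $n$-th Catalan number. Patey \cite{Pweak} proved that some such threshold exists and found it for $n = 1$. The case $k = 1$ is the cone avoidance theorem of Cholak and Patey \cite{CP}, by an equivalence proved in \cite{DGHPT}.

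Several ingredients come from earlier work. The device of quantifying over all possible instances by compactness goes back to Seetapun \cite{SS}, and we use it in the form of Wang's treatment of the Erd\H{o}s--Moser principle \cite[\S 3.4]{W}. The reduction of arity by cohesive sets is from \cite{CJS,Wweak}. The priority construction in \S 4 is a variant of \cite[Lemma 4.4]{W}, and the forests used there are a labeled analogue of the largeness graphs of \cite{CP}.

The paper is arranged as follows:
\begin{itemize}
  \item \S 2 defines the preservation notions and puts free sets and rainbows in a common form.
  \item \S 3 develops a forcing guided by ultrafilters and proves the preservation theorems.
  \item \S 4 builds the computable instances that defeat preservation.
  \item \S 5 draws the consequences in reverse mathematics and lists what is left open.
\end{itemize}

We close with some notation. Finite subsets of $\omega$ are identified with increasing sequences, whose coordinates are numbered from $1$. We write $\tau < \rho$ if every element of $\tau$ is below every element of $\rho$, and then $\tau\rho$ is their union. For a set $I$ of coordinates, $s_I$ is the corresponding subsequence of $s$. A subset of $[\omega]^m$ has \emph{arity} $m$. A set $G$ \emph{avoids} $N \subseteq [\omega]^{<\omega}$ if no nonempty finite subset of $G$ belongs to $N$, and it avoids a family of such sets if it avoids each member.

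A coloring $g$ of $[\omega]^{n+1}$ is \emph{stable} if $\lim_y g(\sigma\<y\>)$ exists for all $\sigma \in [\omega]^n$. $\RT^n$ and $\RRT^n$ stand for $(\forall k)\RT^n_k$ and $(\forall k)\RRT^n_k$. $\ART^n_{<\infty,\ell}$ says that every finite coloring of $[\omega]^n$ takes at most $\ell$ colors on some infinite set. The Catalan numbers are given by $d_0 = 1$ and $d_{m+1} = \sum_{i \leq m} d_i d_{m-i}$. References to \cite{W} follow the arXiv version of August 2014.

\section{Preparations}

We measure preservation in two ways. The first is due to Patey \cite{Pweak}.

\begin{definition}
A principle \emph{admits preservation of $k$ non-$\Sigma^0_1$ definitions} if, whenever none of $B_0, \ldots, B_{k-1}$ is $\Sigma^Z_1$, every $Z$-computable instance has a solution $G$ such that none of them is $\Sigma^{Z \oplus G}_1$.
\end{definition}

For the second, fix a sequence of sets $(B_v: v < \omega)$ and put
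$$
  U(Z) = \{v: B_v \notin \Sigma^Z_1\}.
$$

\begin{definition}
Fix $r \geq 2$ and $\Psi: [\omega]^r \to \omega$. For nonempty $C \subseteq \omega$, a \emph{$C$-pattern} is a map $A: [\{0, \ldots, a-1\}]^r \to C$ with $a < \omega$. A \emph{copy} of $A$ is a set $S \in [\omega]^a$ whose increasing enumeration carries $A$ to the restriction of $\Psi$ to $[S]^r$. A set $Z$ is \emph{$C$-good} if $U(Z)$ contains a copy of every $C$-pattern.
\end{definition}

Every set computable in a $C$-good set is $C$-good. Any finitely many $C$-patterns embed in a single one. Also, if $Z$ is $C$-good then $U(Z)$ contains copies of each $C$-pattern above any given bound, since a pattern can be prolonged to the left.

We quote two results. The first is contained in \cite[Lemmata 3.12 and 3.14, Theorem 3.15]{W}; see also \cite[\S 1.2]{DGHPT}.

\begin{theorem}[Wang]\label{thm:Wang}
Every infinite $Z$-computable binary tree has a path $X$ with $U(Z \oplus X) = U(Z)$. Every $Z$-computable sequence of sets has a cohesive set $X$ with $U(Z \oplus X) = U(Z)$.
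\end{theorem}

\begin{theorem}[Ne\v{s}et\v{r}il and R\"odl \cite{NR}, Abramson and Harrington \cite{AH}]\label{thm:NR}
Let $D$ be finite and nonempty. For all $D$-patterns $A_0$ and $A$ there is a $D$-pattern $A'$ such that every $2$-coloring of the copies of $A_0$ in $A'$ is constant on those lying inside some copy of $A$.
\end{theorem}

Free sets and rainbows can both be described by avoiding sets of the following kind.

\begin{definition}
A set $E \subseteq [\omega]^m$ is \emph{functional at $i$}, where $1 \leq i \leq m$, if any two members of $E$ that agree at all coordinates other than $i$ are equal. It is \emph{functional} if this holds for some $i$, and \emph{$j$-functional} if it holds for some $i \geq m - j$.
\end{definition}

\begin{proposition}\label{pro:forms}
Let $g: [\omega]^n \to \omega$.
\begin{enumerate}
  \item There is a $g$-computable $N \subseteq [\omega]^{n+1}$, a finite union of functional sets, such that the sets avoiding $N$ are the $g$-free sets.
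  \item If $g$ is $k$-bounded, there is a $g$-computable $N$, a finite union of $(n-1)$-functional sets of arities greater than $n$, such that the sets avoiding $N$ are the $g$-rainbows.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take the union over $i$ of the sets $\{\rho \in [\omega]^{n+1}: g(\rho - \{\rho_i\}) = \rho_i\}$.

(2) Let $N$ consist of all $\sigma \cup \tau$ with $\sigma \neq \tau$ and $g(\sigma) = g(\tau)$. Name the two sets so that $z = \max(\sigma \bigtriangleup \tau)$ lies in $\sigma$. Sort the members of $N$ by the positions of $\sigma$ and $\tau$ in $\sigma \cup \tau$, and by the rank of $\sigma$ in its color class under a fixed ordering of $[\omega]^n$. There are finitely many sorts. Within one sort, the coordinates other than that of $z$ determine $\tau$, and $\tau$ determines $\sigma$. So the sort is functional at the coordinate of $z$. The elements above $z$ lie in $\sigma \cap \tau$, so there are at most $n-1$ of them.
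\end{proof}

The next lemma trades the computability of an instance for one coordinate.

\begin{lemma}\label{lem:coh}
\begin{enumerate}
  \item Let $N$ be $Z$-computable and a finite union of $j$-functional sets of arities at least $2$, where $j \geq 1$. There are $X$ with $U(Z \oplus X) = U(Z)$ and a finite family $\cE$ of $(j-1)$-functional sets such that, for every infinite $G$ avoiding $\cE$, $Z \oplus X \oplus G$ computes an infinite set avoiding $N$. If $N$ has arity $m+1$ then the members of $\cE$ have arity $m$.
  \item Let $g$ be a $Z$-computable finite coloring of $[\omega]^{m+1}$, where $m \geq 1$. There are $X$ with $U(Z \oplus X) = U(Z)$ and a finite coloring $g'$ of $[\omega]^m$ such that, for every infinite $G$, $Z \oplus X \oplus G$ computes an infinite $H$ with $g([H]^{m+1}) \subseteq g'([G]^m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Theorem \ref{thm:Wang}, take $X = \{x_0 < x_1 < \cdots\}$ cohesive for the sets $\{y: \tau\<y\> \in N\}$, with $U(Z \oplus X) = U(Z)$. Write $x_\tau = \{x_i: i \in \tau\}$, and let $N'$ be the set of $\tau$ such that $x_\tau\<y\> \in N$ for almost all $y \in X$. Suppose that $G$ is infinite and avoids $N'$. If a finite $F \subseteq x_G$ avoids $N$, then by cohesiveness so does $F\<y\>$ for almost all $y \in x_G$. Hence a greedy search computable in $Z \oplus X \oplus G$ finds an infinite set avoiding $N$.

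Let $u$ be a nonprincipal ultrafilter containing $X$. For each of the functional sets $E$ making up $N$, let $E' = \{\tau: \{y: x_\tau\<y\> \in E\} \in u\}$. These sets cover $N'$. If $E$ is functional at its last coordinate then $E'$ is empty. If $E$ is functional at an earlier coordinate then $E'$ is functional at the same coordinate. So the nonempty sets $E'$ form the required $\cE$.

(2) Take $X$ cohesive for the sets $\{y: g(\tau\<y\>) = i\}$ and let $g'(\tau) = \lim_{y \in X} g(x_\tau\<y\>)$. Given $G$, apply the greedy search to $N = \{\rho: g(\rho) \notin g'([G]^m)\}$.
\end{proof}

To separate free sets from rainbows we shall have to give up some colors of $\Psi$. An ideal controls how many. Fix an effective list $(M_c: c < \omega)$ of all finite matchings on $\omega$, i.e., finite sets of pairwise disjoint pairs. Let $\cI$ be the ideal on $\omega$ generated by the sets
$$
  I_H = \{c: M_c \cap [H]^2 = \emptyset\}, \qquad H \text{ infinite}.
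$$

\begin{lemma}\label{lem:ideal}
$\omega \notin \cI$. If $C \notin \cI$, $z: C \to \omega$, and $p$ is a nonprincipal ultrafilter on $\omega$, then $\{c \in C: z(c) \notin R\} \notin \cI$ for some $R \in p$.
\end{lemma}

\begin{proof}
Given finitely many infinite sets, some matching has a pair inside each of them. So $\omega \notin \cI$. The ideal $\cI$ is analytic, so $\{R: C - z^{-1}(R) \in \cI\}$ is an analytic proper filter. If the second assertion failed, this filter would contain $p$ and hence equal $p$. But analytic sets have the Baire property and nonprincipal ultrafilters do not (see \cite{K}).
\end{proof}

\section{Preservations}

This section proves the following two theorems. In the second, the sequence $(B_v: v < \omega)$, the number $r \geq 2$ and the coloring $\Psi$ are arbitrary.

\begin{theorem}\label{thm:ART-presv}
If $n, k \geq 1$ and $\ell \geq d_n k^n$, then $\ART^{n+1}_{<\infty,\ell}$ admits preservation of $k$ non-$\Sigma^0_1$ definitions.
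\end{theorem}

\begin{theorem}\label{thm:presv}
Suppose that $Z$ is $C$-good.
\begin{enumerate}
  \item Every $Z$-computable instance of $\WKL$, $\RT^2$, $\FS^r$ or $\RRT^{r+1}$ has a solution $G$ such that $Z \oplus G$ is $C$-good.
  \item If $C \notin \cI$, then every $Z$-computable instance of $\FS^{r+1}$ has a solution $G$ such that $Z \oplus G$ is $D$-good for some $D \subseteq C$ with $D \notin \cI$.
\end{enumerate}
\end{theorem}

Throughout, fix $Z$ and let $U = U(Z)$. By iterating Theorem \ref{thm:Wang}, fix a Scott ideal $\cM$ containing $Z$ such that no $B_v$ with $v \in U$ is $\Sigma^0_1$ in a member of $\cM$. Also fix a nonprincipal ultrafilter $u$ on $\omega$.

\subsection{Types}

An \emph{$m$-type}, or type of arity $m$, is an ultrafilter on $[\omega]^m$ that contains no functional set. There is one $0$-type, denoted by $\bullet$, and the $1$-types are the nonprincipal ultrafilters. Every $m$-type contains $\{\rho: \tau < \rho\}$ for each finite $\tau$, because the complement is a finite union of functional sets. Two $m$-types \emph{agree on $\cM$} if they contain the same members of $\cM$.

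For $E \subseteq [\omega]^{j+m}$, $\tau \in [\omega]^j$, a $j$-type $p$ and an $m$-type $q$, define
\begin{gather*}
  E/\tau = \{\rho \in [\omega]^m: \tau < \rho \wedge \tau\rho \in E\}, \qquad
  E[q] = \{\tau \in [\omega]^j: E/\tau \in q\}, \\
  p \otimes q = \{E \subseteq [\omega]^{j+m}: E[q] \in p\}.
\end{gather*}

\begin{lemma}\label{lem:types}
Let $E \subseteq [\omega]^{j+m}$ be functional at $i$, and let $q$ be an $m$-type.
\begin{enumerate}
  \item If $i > j$, then $E/\tau$ is functional at $i - j$ for each $\tau \in [\omega]^j$, and $E[q] = \emptyset$.
  \item If $i \leq j$, then $E[q]$ is functional at $i$.
\end{enumerate}
Moreover, $\otimes$ is an associative operation on types with identity $\bullet$.
\end{lemma}

\begin{proof}
(1) is immediate. For (2), suppose that $\tau, \tau' \in E[q]$ agree except possibly at $i$. Pick $\rho \in E/\tau \cap E/\tau'$. Then $\tau\rho = \tau'\rho$. By (1) and (2), the ultrafilter $p \otimes q$ contains no functional set. Associativity follows from the identity $(E/\tau)[q] = E[q]/\tau$, which holds for every $E$ whenever the arities make sense.
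\end{proof}

The next lemma is the only place where the definability of $B_v$ enters. It attaches to $v$ a way of producing types. A constraint lying outside these types never obstructs a diagonalization against a $\Sigma^0_1$ definition of $B_v$.

\begin{lemma}\label{lem:lift}
For each $v \in U$ there is a map $L_v$, sending $m$-types to $(m+1)$-types for all $m$, with the following properties.
\begin{itemize}
  \item[(a)] $L_v(q)$ and $q \otimes u$ agree on $\cM$.
  \item[(b)] Let $K$ be a finite set of types, and let $\cE$ be a finite family of sets of positive arities, none of which belongs to $L_v(q)$ for any $q \in K$. Let $W \subseteq \omega \times [\omega]^{<\omega}$ be $\Sigma^0_1$ in a member of $\cM$. Then one of the following holds.
  \begin{itemize}
    \item[(i)] There is $(a, F) \in W$ such that $a \notin B_v$ and $F$ avoids $\cE$.
    \item[(ii)] There are $a \in B_v$ and sets $\tilde E \in \cM$, for $E \in \cE$, such that no $F$ with $(a,F) \in W$ avoids all of them. Each $\tilde E$ has the arity of $E$, is functional wherever $E$ is, and does not belong to $q \otimes u$ for any $q \in K$.
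  \end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
Alternatives (i) and (ii) do not mention $L_v$. Call a triple $(K, \cE, W)$ \emph{bad} if both fail for it. Consider the compact product space of all maps $L$ sending each $m$-type to an arbitrary ultrafilter on $[\omega]^{m+1}$. We need a map satisfying the following closed conditions.
\begin{itemize}
  \item[($\alpha$)] For each $X \in \cM$ of positive arity: $X \in L(q) \leftrightarrow X \in q \otimes u$ for all $q$.
  \item[($\beta$)] For each functional $X$: $X \notin L(q)$ for all $q$.
  \item[($\gamma$)] For each bad triple $(K, \cE, W)$: $E \in L(q)$ for some $E \in \cE$ and $q \in K$.
\end{itemize}
It suffices to satisfy any finitely many of them. List as $X_1, \ldots, X_l$ the sets $X$ and $E$ that these conditions mention. Let $\mathcal{C}$ be the class of tuples $\vec Y = (Y_1, \ldots, Y_l)$, with $Y_i$ of the same arity as $X_i$, such that:
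\begin{itemize}
  \item $Y_i = X_i$ if $X_i \in \cM$;
  \item $Y_i$ is functional wherever $X_i$ is;
  \item for each $m$ and each $\rho \in [\omega]^m$ there is $\rho' \in [\omega]^m$ with $\{i: \rho \in Y_i\} = \{i: \rho' \in X_i\}$.
\end{itemize}
The last two clauses use only finitely much information about $\vec X$. So $\mathcal{C}$ is a $\Pi^0_1$ class in Cantor space relative to a member of $\cM$, and $\vec X \in \mathcal{C}$. For a listed triple, let $\cE^{\vec Y}$ be the result of replacing each $X_i \in \cE$ by $Y_i$.

Let $Q$ be the set of $a$ such that for every $\vec Y \in \mathcal{C}$ there are a listed bad triple $(K, \cE, W)$ and a set $F$ avoiding $\cE^{\vec Y}$ with $(a,F) \in W$. By compactness $Q$ is $\Sigma^0_1$ in a member of $\cM$, so $Q \neq B_v$. If $a \in Q - B_v$, then taking $\vec Y = \vec X$ shows that (i) holds for a bad triple, which is impossible. Hence there is $a \in B_v - Q$.

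The tuples $\vec Y \in \mathcal{C}$ witnessing $a \notin Q$ form a nonempty $\Pi^0_1$ class relative to a member of $\cM$. Fix one of them in $\cM$. Since (ii) fails, for each listed bad triple some member of $\cE^{\vec Y}$ belongs to $q \otimes u$ for some $q \in K$.

Now let $q$ be any $m$-type. Among the atoms of the algebra generated by the $Y_i$ of arity $m+1$, one belongs to $q \otimes u$ and so is nonempty. By the third clause, the corresponding atom for the $X_i$ is nonempty. Let $L(q)$ be any ultrafilter containing it. Then
$$
  X_i \in L(q) \leftrightarrow Y_i \in q \otimes u
$$
for all $i$. The listed conditions ($\alpha$) follow from the first clause. The conditions ($\beta$) follow from the second clause, because $q \otimes u$ is a type. The conditions ($\gamma$) follow from the choice of $\vec Y$.
\end{proof}

Fix such maps $L_v$ for the rest of the section.

\subsection{Forcing with a system of types}

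In this subsection $r \geq 1$ and $T \subseteq U$.

\begin{definition}\label{def:system}
A \emph{$T$-system} is a set $\cK$ of types of arities at most $r$ such that:
\begin{itemize}
  \item[(S1)] $\cK$ contains $\bullet$, at least one $1$-type, and only finitely many types of arity less than $r$;
  \item[(S2)] if $p, q \in \cK$ and $v \in T$, then each of $p \otimes q$ and $L_v(q)$ belongs to $\cK$ provided its arity is at most $r$;
  \item[(S3)] every type of positive arity in $\cK$ agrees on $\cM$ with $q \otimes u$ for some $q \in \cK$.
\end{itemize}
A set $E$ of arity $m \geq 1$ is \emph{$\cK$-small} if either
\begin{itemize}
  \item $m \leq r$ and $E$ belongs to no type in $\cK$; or
  \item $m > r$, $E$ is $r$-functional, and $E[q]$ takes only finitely many values as $q$ ranges over the $r$-types in $\cK$.
\end{itemize}
\end{definition}

A $\cK$-small set belongs to no type in $\cK$. By Lemma \ref{lem:types}(1), every $(r-1)$-functional set is $\cK$-small. For a family $\cE$ and a finite set $F$, let $\cE/F$ consist of all $E/\tau$ such that $E \in \cE$, $\tau \subseteq F$ and $|\tau|$ is less than the arity of $E$. In particular $\cE \subseteq \cE/F$.

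\begin{lemma}\label{lem:star}
Let $\cK$ be a $T$-system and $\cE$ a finite family of $\cK$-small sets. There is a finite family $\cE^* \supseteq \cE$ of $\cK$-small sets such that, whenever a finite $F$ avoids $\cE^*$, all members of $\cE/F$ are $\cK$-small.
\end{lemma}

\begin{proof}
Obtain $\cE^*$ by adding all nonempty sets $E[q]$, where $E \in \cE$ has some arity $m$ and $q \in \cK$ has arity $m - j$ with $0 < j < m$. By (S1) and the definition of smallness, only finitely many sets are added.

We check that such a set $E[q]$ is small. Suppose that $m \leq r$. If $E[q] \in p \in \cK$, then $E \in p \otimes q \in \cK$, a contradiction. Suppose that $m > r$, so that $E$ is functional at some $i \geq m - r$. As $E[q]$ is nonempty, Lemma \ref{lem:types} shows that $i \leq j$ and that $E[q]$ is functional at $i$. Since $j - i < m - i \leq r$, it is $(r-1)$-functional and hence small.

Now let $F$ avoid $\cE^*$, let $E \in \cE$ have arity $m$, and let $\tau \subseteq F$ have size $j$ with $0 < j < m$. If $m - j \leq r$, then $\tau \notin E[q]$ for every $(m-j)$-type $q \in \cK$, which says that $E/\tau$ is small. If $m - j > r$, then $E/\tau$ is $r$-functional by Lemma \ref{lem:types}(1), and $(E/\tau)[q] = E[q]/\tau$ takes finitely many values on the $r$-types in $\cK$.
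\end{proof}

A \emph{$\cK$-condition} is a pair $(\sigma, \cE)$, where $\sigma$ is a finite set and $\cE$ is a finite family of $\cK$-small sets. It represents the closed class
$$
  [\sigma, \cE] = \{\sigma \cup H: \sigma < H \text{ and } H \text{ avoids } \cE\}.
$$
A condition $(\sigma', \cE')$ \emph{extends} $(\sigma, \cE)$ if $\sigma$ is an initial segment of $\sigma'$ and $[\sigma', \cE'] \subseteq [\sigma, \cE]$. If $\sigma < F$ and $F$ avoids $\cE^*$, then $(\sigma F, \cE/F)$ is a $\cK$-condition by Lemma \ref{lem:star}. It extends $(\sigma, \cE)$, because $F \cup H$ avoids $\cE$ whenever $F < H$ and $H$ avoids $\cE/F$.

\begin{lemma}\label{lem:density}
Let $\cK$ be a $T$-system and $(\sigma, \cE)$ a $\cK$-condition.
\begin{enumerate}
  \item There is a $\cK$-condition $(\sigma', \cE')$ extending $(\sigma, \cE)$ with $|\sigma'| > |\sigma|$.
  \item For each $v \in T$ and each $e$, there is a $\cK$-condition $(\sigma', \cE')$ extending $(\sigma, \cE)$ such that $W_e^{Z \oplus G} \neq B_v$ for all infinite $G \in [\sigma', \cE']$.
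\end{enumerate}
\end{lemma}

\begin{proof}
(1) The members of $\cE^*$ of arity $1$ all lie outside a $1$-type. So there are infinitely many $x$ such that $\<x\>$ avoids $\cE^*$. Take such an $x$ above $\sigma$ and let $F = \<x\>$.

(2) Let $W$ be the set of $(a,F)$ such that $\sigma < F$ and $a \in W_e^{Z \oplus \sigma F}$ by a computation that asks the second oracle only about numbers up to $\max \sigma F$. Let $K$ be the set of types in $\cK$ of arity less than $r$. By (S1) and (S2), Lemma \ref{lem:lift}(b) applies to $K$, $\cE^*$ and $W$.

\emph{Case 1.} Alternative (i) holds with $(a,F)$. Then $a \in W_e^{Z \oplus G} - B_v$ for every $G \in [\sigma F, \cE/F]$.

\emph{Case 2.} Alternative (ii) holds with $a$ and the sets $\tilde E$ for $E \in \cE^*$. We claim that each $\tilde E$ is $\cK$-small. If its arity is at most $r$, this follows from (ii) and (S3), since $\tilde E \in \cM$. Otherwise $\tilde E$ is $r$-functional, as $E$ is. All sets $\tilde E/\tau$ lie in $\cM$, so $\tilde E[q]$ depends only on $q \cap \cM$. By (S1) and (S3) there are finitely many possibilities for $q \cap \cM$. This proves the claim.

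Let $\cE'$ be $\cE$ together with the sets $\tilde E$, and let $G \in [\sigma, \cE']$ be infinite. If $a \in W_e^{Z \oplus G}$, then some initial segment $F$ of $G - \sigma$ has $(a,F) \in W$ and avoids every $\tilde E$, contrary to (ii). So $a \in B_v - W_e^{Z \oplus G}$.
\end{proof}

\subsection{Achromatic Ramsey Theorem}

For finitely many sets $B_v$, a single system suffices.

\begin{proof}[Proof of Theorem \ref{thm:ART-presv}]
Let $T = \{0, \ldots, k-1\} \subseteq U$. By Lemma \ref{lem:coh}(2), after replacing $Z$ by $Z \oplus X$, it is enough to treat an arbitrary finite coloring $g$ of $[\omega]^n$.

Put $r = n$, and let $\cK$ be the least set of types containing $\bullet$ and satisfying (S2). We verify (S3) by induction on the generation of $\cK$. For $L_v(q)$ it is Lemma \ref{lem:lift}(a). If $p'$ agrees on $\cM$ with $q \otimes u$, then $p \otimes p'$ agrees on $\cM$ with $(p \otimes q) \otimes u$, because $E \in \cM$ implies $E/\tau \in \cM$.

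By associativity, every $(m+1)$-type in $\cK$ has the form $L_v(q) \otimes q'$, where $v \in T$ and the arities of $q, q' \in \cK$ add up to $m$. By induction, $\cK$ has at most $d_m k^m$ types of arity $m$. So $\cK$ is a $T$-system.

Each $n$-type contains exactly one color class of $g$. Let $J$ be the set of colors so obtained from $\cK$. Then $|J| \leq d_n k^n$, and $E = \{\rho: g(\rho) \notin J\}$ is $\cK$-small. Starting from $(\emptyset, \{E\})$, build a descending sequence of conditions that applies Lemma \ref{lem:density}(1) infinitely often and Lemma \ref{lem:density}(2) for every $v \in T$ and $e$. The union $G$ of the first components is infinite and lies in every class represented along the way. Hence $g([G]^n) \subseteq J$ and $T \subseteq U(Z \oplus G)$.
\end{proof}

\subsection{Free sets and rainbows}

To preserve infinitely many $B_v$ we must enlarge $T$ during the construction while keeping the current constraints small. We prepare for this by putting limits over future indices into the system from the start. In this subsection $r \geq 2$ and $Z$ is $C$-good.

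Call $S \subseteq U$ \emph{canonical} for $Y \subseteq [U]^j$, where $1 \leq j \leq r$, if for $s \in [S]^j$ the truth of $s \in Y$ is independent of $s$ when $j < r$, and depends only on $\Psi(s)$ when $j = r$. Note that there is just one pattern of each size $j < r$, and one pattern of size $r$ for each color. Repeated use of Theorem \ref{thm:NR} therefore shows the following. Given a $C$-pattern, a bound and finitely many sets $Y$, the set $U$ contains a copy of the pattern that lies above the bound and is canonical for each $Y$.

Hence there is an ultrafilter $\cW$ on $[U]^{<\omega}$ such that, for each $C$-pattern $A$, each bound $b$ and each $Y$, $\cW$-almost every $S$ contains a copy of $A$, lies above $b$ and is canonical for $Y$. For $1 \leq j < r$ and $c \in C$ we obtain ultrafilters
\begin{align*}
  w_j &= \{Y \subseteq [U]^j: [S]^j \subseteq Y \text{ for $\cW$-almost all } S\}, \\
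  w^c &= \{Y \subseteq [U]^r: [S]^r \cap \Psi^{-1}(c) \subseteq Y \text{ for $\cW$-almost all } S\}.
\end{align*}
They are coherent: the projection of $w_j$ or $w^c$ onto any $j'$ of its coordinates, with $1 \leq j' < r$, is $w_{j'}$.

If $p_s$ is an $m$-type for $w$-almost all $s$, then so is
$$
  \lim_{s \to w} p_s = \{E: \{s: E \in p_s\} \in w\}.
$$
By recursion on $m \leq r$ we define a set $\Pi_m$ of maps $\pi$ from $[U]^{k(\pi)}$ to the $m$-types, where $0 \leq k(\pi) \leq m$. The only member of $\Pi_0$ is $\emptyset \mapsto \bullet$. For $m > 0$, $\Pi_m$ is the least set containing the following maps.
\begin{itemize}
  \item[(P1)] $s \mapsto L_{s_i}(\pi(s_I))$, where $\pi \in \Pi_{m-1}$ and $I \cup \{i\}$ is the set of all coordinates of $s$.
  \item[(P2)] $s \mapsto \pi(s_I) \otimes \pi'(s_{I'})$, where $\pi \in \Pi_j$ and $\pi' \in \Pi_{m-j}$ with $0 < j < m$, and $I \cup I'$ is the set of all coordinates of $s$.
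  \item[(P3)] $t \mapsto \lim_{s \to w_j} \pi(ts)$, where $\pi \in \Pi_m$, $1 \leq j \leq k(\pi)$ and $j < r$.
\end{itemize}
Each $\Pi_m$ is finite, since (P3) lowers the number of arguments. For $\pi \in \Pi_r$ with $k(\pi) = r$, let $\pi^c = \lim_{s \to w^c} \pi(s)$. For finite $T \subseteq U$ and nonempty $D \subseteq C$, put
\begin{align*}
  \cK(T, D) = {} & \{\pi(t): m \leq r,\ \pi \in \Pi_m,\ t \in [T]^{k(\pi)}\} \\
  & \cup \{\pi^c: \pi \in \Pi_r,\ k(\pi) = r,\ c \in D\}.
\end{align*}
Since $r \geq 2$, the set $\cK(\emptyset, D)$ has exactly one $1$-type, namely $p_1 = \lim_{v \to w_1} L_v(\bullet)$.

\begin{lemma}\label{lem:system}
$\cK(T,D)$ is a $T$-system.
\end{lemma}

\begin{proof}
(S1) is clear, and (S2) follows from (P1) and (P2). For (S3), we claim that for each $\pi \in \Pi_m$ with $m > 0$ there are $\pi^- \in \Pi_{m-1}$ and a set of coordinates $I$ such that $\pi(s)$ agrees on $\cM$ with $\pi^-(s_I) \otimes u$ for all $s$.

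For (P1) this is Lemma \ref{lem:lift}(a). For (P2) it follows from the claim for the right factor and associativity, as in the proof of Theorem \ref{thm:ART-presv}. For (P3), let $E \in \cM$. Then
$$
  E \in \lim_{s \to w_j} \pi(ts) \leftrightarrow E[u] \in \lim_{s \to w_j} \pi^-((ts)_I).
$$
Suppose that $I$ selects $j'$ coordinates of $s$. If $j' = 0$, the limit on the right is a value of $\pi^-$. Otherwise, by coherence, it is a value of the map obtained from $\pi^-$ by (P3) with $w_{j'}$. In both cases the argument is the part of $t$ selected by $I$. This proves the claim.

The same computation applies to $\pi^c$, because $\pi^-$ has fewer than $r$ arguments. It shows that $\pi^c$ agrees on $\cM$ with $q \otimes u$ for some $q \in \cK(\emptyset, D)$.
\end{proof}

\begin{lemma}\label{lem:enlarge}
Let $\cE$ be a finite family of $\cK(T,D)$-small sets and $A$ a $D$-pattern. There is a copy $S \subseteq U$ of $A$ such that all members of $\cE$ are $\cK(T \cup S, D)$-small.
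\end{lemma}

\begin{proof}
Enlarging $T$ adds finitely many types, so sets of arity greater than $r$ stay small. Let $E \in \cE$ have arity $m \leq r$. Let $\pi \in \Pi_m$ and $t \subseteq T$ be such that $j = k(\pi) - |t| \geq 1$, and put
$$
  Y = \{s \in [U]^j: t < s \wedge E \notin \pi(ts)\}.
$$
If $j < r$, then $\lim_{s \to w_j} \pi(ts) \in \cK(T,D)$ by (P3), so $Y \in w_j$. If $j = r$, then $t = \emptyset$ and $\pi^c \in \cK(T,D)$ for $c \in D$, so $Y \in w^c$ for all $c \in D$.

There are finitely many such sets $Y$, and $A$ uses finitely many colors. So $\cW$-almost every set contains a copy $S$ of $A$ above $T$ such that $[S]^j \subseteq Y$ for each of these $Y$. Every type in $\cK(T \cup S, D) - \cK(T,D)$ has the form $\pi(ts)$ with $t \subseteq T$ and $\emptyset \neq s \subseteq S$. Hence it contains no member of $\cE$.
\end{proof}

\begin{proposition}\label{pro:generic}
Every finite family $\cE$ of $\cK(\emptyset, D)$-small sets is avoided by an infinite $G$ such that $Z \oplus G$ is $D$-good.
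\end{proposition}

\begin{proof}
We build finite sets $\emptyset = T_0 \subseteq T_1 \subseteq \cdots$ in $U$ and a descending sequence $(\sigma_i, \cE_i)$ starting from $(\emptyset, \cE)$, where $(\sigma_i, \cE_i)$ is a $\cK(T_i, D)$-condition. We interleave three kinds of steps. By Lemma \ref{lem:density}(1), we lengthen $\sigma_i$ infinitely often. By Lemma \ref{lem:enlarge}, we put a copy of each $D$-pattern into some $T_i$. By Lemma \ref{lem:density}(2), we diagonalize for each $e$ and each $v \in \bigcup_i T_i$ at some step after $v$ has appeared.

Then $G = \bigcup_i \sigma_i$ is infinite and lies in every $[\sigma_i, \cE_i]$. So $G$ avoids $\cE$ and $\bigcup_i T_i \subseteq U(Z \oplus G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:presv}]
The case of $\WKL$ is Theorem \ref{thm:Wang}. In the other cases we first apply Lemma \ref{lem:coh} and replace $Z$ by $Z \oplus X$, which does not change $U$. The objects above are then chosen for the new $Z$.

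(1) For $\RT^2$ we are left with a finite coloring of $\omega$. The complement of the color class lying in $p_1$ is $\cK(\emptyset, C)$-small. For $\FS^r$ and $\RRT^{r+1}$, Proposition \ref{pro:forms} gives a finite union of $r$-functional sets. So Lemma \ref{lem:coh} leaves a finite family of $(r-1)$-functional sets, and these are $\cK(\emptyset, C)$-small. In each case Proposition \ref{pro:generic} finishes the proof.

(2) We are left with a finite family $\cE$ of functional subsets of $[\omega]^{r+1}$. Those functional at a coordinate $i \geq 2$ are $(r-1)$-functional and hence small. Let $E$ be one of the others, so that $E$ is functional at $1$. By Lemma \ref{lem:types}(2), $E[q] \subseteq \omega$ has at most one element for each $r$-type $q$. For each $\pi \in \Pi_r$ with $k(\pi) = r$, let $z_{E,\pi}(c)$ be the element of $E[\pi^c]$ if there is one, and $0$ otherwise.

Apply Lemma \ref{lem:ideal} with $p = p_1$ to these finitely many functions in turn. We obtain $R \in p_1$ and $D \subseteq C$ with $D \notin \cI$ such that $E[\pi^c] \cap R = \emptyset$ for all such $E$ and $\pi$ and all $c \in D$. Replace each such $E$ by $E_R = \{\rho \in E: \min \rho \in R\}$, and add $\omega - R$ to the family.

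The set $\omega - R$ is $\cK(\emptyset, D)$-small because $R \in p_1$. Each $E_R$ is small because $E_R[q] = E[q] \cap R$ is empty for all but finitely many $r$-types $q \in \cK(\emptyset, D)$. A set avoiding the new family is contained in $R$, and so avoids $\cE$. Now apply Proposition \ref{pro:generic}.
\end{proof}

\section{Non-preservations}

We now choose a specific sequence $(B_v: v < \omega)$ and build computable instances whose solutions must enumerate many of its members.

\subsection{A labeling with nested blocks}

\begin{lemma}\label{lem:label}
There are a computable sequence of maps $\lambda_s: [0,s] \to \omega$ with a pointwise limit $\lambda$, and a computable enumeration of finite intervals, called \emph{blocks}, such that:
\begin{enumerate}
  \item no $B_v = \{b: \lambda(b) \neq v\}$ is $\Sigma^0_1$;
  \item any two blocks are nested or disjoint, and each number lies in finitely many blocks;
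  \item if $b < y$ and $\lambda_y(b) \neq \lambda(b)$, then $[b,y]$ is contained in a block on which $\lambda$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
List the requirements $R_{v,e}: B_v \neq W_e$ in order of priority. At stage $s$, take the requirement $R_{v,e}$ of highest priority that either has no witness, or has a witness $b \in W_{e,s}$ with $\lambda_{s-1}(b) \neq v$. In the first case, appoint $s$ as its witness and put $\lambda_s(s) = v+1$. In the second case, declare $[b,s]$ a block, put $\lambda_s(x) = v$ for all $x \in [b,s]$, and cancel the witnesses of lower priority. All other labels stay unchanged.

At each stage, requirements of higher priority have smaller witnesses. So the label of a current witness is changed only by its own requirement or when it is canceled. Each witness therefore starts at most one block. It follows that $x$ lies in at most $x+1$ blocks and that $\lambda(x)$ exists. By induction each requirement acts finitely often and has a final witness $b$. For this witness, $\lambda(b) = v$ if and only if $b \in W_e$. This proves (1).

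Once $[b,s]$ is declared, all surviving witnesses are at most $b$ and all later ones exceed $s$. So a later block contains $[b,s]$ or is disjoint from it. This proves (2).

For (3), take the last declared block containing $b$. It is declared after stage $y$, so it contains $[b,y]$. A later block meeting it would contain $b$. Hence its labels never change again.
\end{proof}

From now on $U(Z)$ refers to these $\Delta^0_2$ sets $B_v$. In particular $U(\emptyset) = \omega$.

By a \emph{forest} we mean a finite ordered forest of ordered rooted trees whose nodes are labeled by numbers. There are $d_n k^n$ forests with $n$ nodes and labels less than $k$.

For a finite $\sigma \subseteq [0,s]$ we define a forest $\sh_s(\sigma)$ with $|\sigma|$ nodes, by recursion on $|\sigma|$. Call two elements of $\sigma$ equivalent if they are equal or lie in a common block declared by stage $s$. The equivalence classes are consecutive segments of $\sigma$. A class $\tau\<y\>$ contributes the tree whose root has label $\lambda_s(y)$ and whose immediate subtrees form the forest $\sh_y(\tau)$. These trees, in order, make up $\sh_s(\sigma)$. The function $(s, \sigma) \mapsto \sh_s(\sigma)$ is computable, and $\sh(\sigma) = \lim_s \sh_s(\sigma)$ exists by Lemma \ref{lem:label}.

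\begin{lemma}\label{lem:shape}
Let $H$ be infinite and let $t$ be a forest with all labels in $U(H)$. Above every bound there is $\sigma \subseteq H$ with $\sh(\sigma) = t$. In particular, $H \cap \lambda^{-1}(v)$ is infinite for each $v \in U(H)$.
\end{lemma}

\begin{proof}
We use induction on the size of $t$, the empty forest being trivial. Suppose that $t$ is the concatenation of two nonempty forests. Realize the first by some $\sigma_1$. Then realize the second by some $\sigma_2$ lying above $\sigma_1$ and above all blocks that meet $\sigma_1$. The set $\sigma_1\sigma_2$ realizes $t$.

Suppose that $t$ is a tree, with root label $v$ and forest of immediate subtrees $t'$. Assume that no subset of $H$ above $b_0$ realizes $t$. We claim that for $b \geq b_0$,
$$
  b \in B_v \leftrightarrow (\exists\, \tau\<y\> \subseteq H)\,
  \big(b < \min \tau\<y\> \wedge \sh_y(\tau) = t' \wedge \lambda_y(b) \neq v\big).
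$$
If $b \in B_v$, take $\tau$ above $b$ with $\sh(\tau) = t'$ by the induction hypothesis, and then take $y \in H$ large. Conversely, suppose that the right side holds and $\lambda(b) = v$. By Lemma \ref{lem:label}(3), $\tau\<y\>$ lies in one block and $\lambda(y) = v$. So $\sh(\tau\<y\>) = t$, against our assumption. The claim makes $B_v$ a $\Sigma^H_1$ set, contradicting $v \in U(H)$.
\end{proof}

\subsection{Achromatic Ramsey Theorem}

The count in Theorem \ref{thm:ART-presv} is exact.

\begin{theorem}\label{thm:ART-n-presv}
If $n, k \geq 1$ and $\ell < d_n k^n$, then $\ART^{n+1}_{<\infty,\ell}$ does not admit preservation of $k$ non-$\Sigma^0_1$ definitions. This is witnessed by a computable stable coloring and $\Delta^0_2$ sets.
\end{theorem}

\begin{proof}
For $\sigma \in [\omega]^n$ and $s > \max \sigma$, let $g(\sigma\<s\>) = \sh_s(\sigma)$ if all labels of this forest are less than $k$. Otherwise let it be a fixed forest with $n$ nodes labeled $0$. If $H$ is infinite and none of $B_0, \ldots, B_{k-1}$ is $\Sigma^H_1$, then $g$ takes all $d_n k^n$ colors on $[H]^{n+1}$ by Lemma \ref{lem:shape}.
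\end{proof}

\subsection{Thin sets and rainbows}

Fix $r \geq 2$. Obtain a computable $\Psi: [\omega]^r \to \omega$ by placing copies of all $\omega$-patterns on consecutive intervals and giving color $0$ to the remaining $r$-element sets. Then $\emptyset$ is $\omega$-good.

\begin{theorem}\label{thm:n-presv}
\begin{enumerate}
  \item There is a computable stable $f: [\omega]^{r+1} \to \omega$ such that no infinite $f$-thin set is $\omega$-good.
  \item There is a computable $2$-bounded $h: [\omega]^{r+2} \to \omega$ such that, if an infinite $h$-rainbow is $C$-good, then $C \in \cI$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $x_1 < \cdots < x_r < s$, let
$$
  f(x_1, \ldots, x_r, s) = \Psi(\{\lambda_s(x_1), \ldots, \lambda_s(x_r)\})
$$
if these $r$ labels are distinct, and let the value be $0$ otherwise. Then $f$ is computable and stable.

Suppose that $H$ is infinite and $C$-good, and let $c \in C$. There are $v_1 < \cdots < v_r$ in $U(H)$ with $\Psi(v_1, \ldots, v_r) = c$. By Lemma \ref{lem:shape}, above any bound there are $x_1 < \cdots < x_r$ in $H$ with $\lambda(x_i) = v_i$. Taking $s \in H$ large, we see that $f$ takes the color $c$ on every final segment of $H$. With $C = \omega$ this proves (1).

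For (2), let $\rho \in [\omega]^{r+1}$ and $a < \min \rho$. If $a$ belongs to a pair in the matching $M_{f(\rho)}$, let $a'$ be the smaller element of that pair. Otherwise let $a' = a$. Let $h(\<a\>\rho)$ be a code for $(a', \rho)$. Then $h$ is computable and $2$-bounded.

Let $H$ be an infinite $C$-good $h$-rainbow and let $c \in C$. Choose $\rho \in [H]^{r+1}$ above all the pairs in $M_c$ with $f(\rho) = c$. A pair $\{a, b\} \in M_c \cap [H]^2$ would give $h(\<a\>\rho) = h(\<b\>\rho)$. So there is no such pair, and $C \subseteq I_H$.
\end{proof}

\section{Conclusion}

Table \ref{table} collects the results of \S 3 and \S 4. In its last two rows, the sets $B_v$ and the coloring $\Psi$ are those of \S 4.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{l|l|l}
    \hline
    & Preservations & Non-preservations \\
    \hline
    $k$ non-$\Sigma^0_1$ definitions & $\ART^{n+1}_{<\infty,\ell}$, & $\ART^{n+1}_{<\infty,\ell}$, \\
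    & $\ell \geq d_n k^n$ (\ref{thm:ART-presv}) & $\ell < d_n k^n$ (\ref{thm:ART-n-presv}) \\
    \hline
    $\omega$-good & $\FS^r$, $\RRT^{r+1}$ (\ref{thm:presv}) & $\STS^{r+1}$ (\ref{thm:n-presv}) \\
    \hline
    $C$-good for some $C \notin \cI$ & $\FS^{r+1}$ (\ref{thm:presv}) & $\RRT^{r+2}_2$ (\ref{thm:n-presv}) \\
    \hline
  \end{tabular}
  \medskip
  \caption{Thresholds for preservation}\label{table}
\end{table}

The second row gives the main theorem. Its case $n = 2$ contains \cite[Theorem 5.2]{W}.

\begin{theorem}\label{thm:main}
For every $n \geq 2$ there is an $\omega$-model of $\WKL + \RT^2 + \FS^n + \RRT^{n+1}$ in which $\STS^{n+1}$ fails. Hence $\TS^{n+1}$ and $\FS^{n+1}$ fail in it as well.
\end{theorem}

\begin{proof}
Let $r = n$. By Theorem \ref{thm:presv}(1), build a chain $\emptyset = Z_0 \leq_T Z_1 \leq_T \cdots$ of $\omega$-good sets such that every instance of the four principles computable in some $Z_i$ has a solution computable in some $Z_j$. The Turing ideal generated by the chain satisfies these principles, and all its members are $\omega$-good. It contains the coloring $f$ of Theorem \ref{thm:n-presv}(1) but no infinite $f$-thin set.
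\end{proof}

The third row separates free sets from rainbows at the next level.

\begin{theorem}\label{thm:main2}
For every $n \geq 2$ there is an $\omega$-model of $\WKL + \RT^2 + \FS^n$ in which $\RRT^{n+1}_2$ fails.
\end{theorem}

\begin{proof}
The case $n = 2$ is known. By \cite{CJS} there is an $\omega$-model of $\WKL + \RT^2$ consisting of low$_2$ sets. It satisfies $\FS^2$ by \cite{CGHJ}. By \cite{CM}, some computable instance of $\RRT^3_2$ has no $\Sigma^0_3$ solution, hence no low$_2$ solution.

For $n \geq 3$ let $r = n-1$. Build a chain as before, using both parts of Theorem \ref{thm:presv}, so that each $Z_i$ is $C_i$-good for some $C_i \notin \cI$. We can start with $C_0 = \omega$ by Lemma \ref{lem:ideal}. By Theorem \ref{thm:n-presv}(2), no $Z_i$ computes an infinite $h$-rainbow.
\end{proof}

\begin{corollary}\label{cor:strict}
Let $m, n \geq 2$. Over $\RCA$, and also on $\omega$-models:
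\begin{enumerate}
  \item each of $\STS^m$, $\TS^m$, $\FS^m$ and $\RRT^m_2$ follows from $\FS^n$ if and only if $m \leq n$;
  \item each of $\STS^m$ and $\TS^m$ follows from $\TS^n$ if and only if $m \leq n$;
  \item each of $\STS^m$ and $\TS^m$ follows from $\RRT^n_2$ if and only if $m < n$;
  \item $\RRT^m_2$ follows from $\RRT^n_2$ if and only if $m \leq n$.
\end{enumerate}
In particular the three hierarchies are strict, and none of $\FS^n$, $\TS^n$, $\RRT^n_2$ implies any of $\FS^{n+1}$, $\TS^{n+1}$, $\RRT^{n+1}_2$.
\end{corollary}

\begin{proof}
The positive implications come from \eqref{eq:known} and the fact that each level implies the lower ones. Note also that $\STS^{m+1}$ implies $\TS^m$, by adding a dummy last variable. The non-implications in (1), (2) and (4), and the last sentence, follow from Theorems \ref{thm:main} and \ref{thm:main2}, since $\FS^n$ implies $\TS^n$ and $\RRT^n_2$. Those in (3) follow from Theorem \ref{thm:main} for $n \geq 3$ and from \cite[Theorem 5.1]{W} for $n = 2$.
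\end{proof}

Some questions are not touched by these results. We do not decide whether $\TS^n$ implies $\FS^n$, or whether $\RRT^{n+1}_2$ implies $\FS^n$. Also, our forcing controls only $\Sigma^0_1$ formulas, so it gives no lowness bound on solutions. In particular, we leave open whether $\FS^n$ for $n \geq 3$ admits preservation of $\Delta^0_{n+1}$-definitions in the sense of \cite{W}. By \cite[Corollary 4.9]{W}, that would be optimal.

\end{document}
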